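# Torsion in discrete quantum subgroups: rigidity under divisibility and a universal embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martos proved that torsion-freeness passes to divisible discrete quantum subgroups. We study the whole induction map on torsion classes, for arbitrary subgroups. For a divisible subgroup, induction preserves minimal dimension, and it identifies two classes only through conjugation by a one-dimensional representation. Without divisibility there is exactly one constraint: induction preserves the dimension of the centre, and every map with this property is realised by some overgroup. In particular, the subgroups of torsion-free discrete quantum groups are exactly the permutation torsion-free ones. We also compute the torsion of every amalgamated free product.

## 1. Introduction

Let $\Gamma$ be a discrete quantum group. Write $\mathbb C[\Gamma]$ for its Hopf $*$-algebra and $\mathcal R(\Gamma)$ for the category of finite-dimensional unitary representations of its compact dual. We assume throughout that the set $\operatorname{Irr}\Gamma$ of irreducibles is countable. A subgroup $\Lambda\le\Gamma$ is a Hopf $*$-subalgebra, so $\mathcal R(\Lambda)$ is a full subcategory of $\mathcal R(\Gamma)$.

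A *torsion action* of $\Gamma$ is an ergodic action of the compact dual on a finite-dimensional C\*-algebra. Let $\operatorname{Tor}(\Gamma)$ be the set of their equivariant Morita classes. Then $\Gamma$ is *torsion-free* if $\operatorname{Tor}(\Gamma)$ is a point [Me]. A torsion action of a subgroup $\Lambda$ is also one of $\Gamma$, which gives a map
$$\operatorname{Ind}:\operatorname{Tor}(\Lambda)\to\operatorname{Tor}(\Gamma).$$

The subgroup $\Lambda$ is *divisible* [VV] if each coset in $\operatorname{Irr}\Gamma$ contains some $t$ for which $s\mapsto t\otimes s$ is an injection $\operatorname{Irr}\Lambda\to\operatorname{Irr}\Gamma$. By Frobenius reciprocity, this condition on $t$ says that $\bar t\otimes t$ contains no nontrivial irreducible of $\Lambda$. Conjugation exchanges the left and right versions of the definition.

### Previous results

* Martos [M] proved that a divisible subgroup of a torsion-free $\Gamma$ is torsion-free. More generally, induction from a divisible subgroup sends nontrivial classes to nontrivial classes. The analogue for torsion-free fusion rings is due to Arano and De Commer [AD, Proposition 1.28]. The example $\widehat{SO(3)}\le\widehat{SU(2)}$ shows that some hypothesis is needed.
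* Free products without amalgamation preserve torsion-freeness [AD]. Freslon and Martos [FM] classified their torsion actions.
* Chakraborty, Goswami and Maity [CGM] proved that all projective representations of a compact quantum group lift to ordinary representations of a larger one. This concerns the projective torsion of the given group. It does not control the torsion of the larger group.

### New results

For a torsion class $\alpha$ define
$$\operatorname{rk}\alpha=\dim Z(A)\quad(A\in\alpha),\qquad \delta(\alpha)=\min_{A\in\alpha}\dim A .$$
The *rank* $\operatorname{rk}\alpha$ is well defined because the centre is a Morita invariant. A discrete quantum group is *permutation torsion-free* if all its classes have rank one [Vo, DMN].

The *shape* of $\bigoplus_{a=1}^k M_{n_a}$ is the tuple $(n_1,\dots,n_k)$, up to order and a common scalar. For unimodular groups it depends only on the torsion class (Lemma 6.1).

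**Theorem A (divisible subgroups).** *Let $\Lambda\le\Gamma$ be divisible and let $\alpha,\beta\in\operatorname{Tor}(\Lambda)$.*

1. *Every torsion action in the class $\operatorname{Ind}\alpha$ is isomorphic to $t\otimes A\otimes\bar t$ for some $A\in\alpha$ and $t\in\operatorname{Irr}\Gamma$.*
2. *$\delta(\operatorname{Ind}\alpha)=\delta(\alpha)$.*
3. *$\operatorname{Ind}\alpha=\operatorname{Ind}\beta$ if and only if $B\cong g\otimes A\otimes\bar g$ for some $A\in\alpha$, $B\in\beta$ and one-dimensional $g\in\operatorname{Irr}\Gamma$. In particular, $\operatorname{Ind}$ is injective if all one-dimensional representations lie in $\mathcal R(\Lambda)$.*

A class is trivial exactly when $\delta=1$. Martos's theorem is therefore the case $\delta(\operatorname{Ind}\alpha)=1$ of (2).

Our main result drops divisibility and determines exactly what remains true.

**Theorem B (arbitrary subgroups).** *Let $\Lambda$ be a discrete quantum group, $X$ a countable set with a function $\operatorname{rk}:X\to\{1,2,\dots\}$, and $f:\operatorname{Tor}(\Lambda)\to X$ a map. The following are equivalent.*

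1. *$f$ preserves rank.*
2. *There are a discrete quantum group $\Gamma\ge\Lambda$ and a rank-preserving bijection $\operatorname{Tor}(\Gamma)\cong X$ under which $\operatorname{Ind}=f$.*

*The same equivalence holds for unimodular $\Lambda$ and $\Gamma$, with shape in place of rank.*

The theorem and its proof have the following consequences.

**Corollary C.**

1. *$\Lambda$ is a subgroup of a torsion-free discrete quantum group if and only if it is permutation torsion-free. If $\Lambda$ is unimodular, the overgroup can be chosen unimodular.*
2. *Two torsion classes of $\Lambda$ become equal in some overgroup if and only if they have the same rank. Every $\Lambda$ has an overgroup with exactly one class of each rank.*
3. *$\Lambda$ is torsion-free if and only if it is divisible in every overgroup. A subgroup of a torsion-free $\Gamma$ is torsion-free if and only if it is divisible in $\Gamma$.*
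4. *Every rigid C\*-tensor category with simple unit and countably many simple objects is a full tensor subcategory of a torsion-free one.*

Part (2) is a quantum version of the Higman–Neumann–Neumann theorem [HNN], with a different answer. For example, the group algebras of $\mathbb Z/4$ and $(\mathbb Z/2)^2$ define the same class in a suitable unimodular overgroup of their product. This cannot happen in a classical group.

We control the torsion of the overgroup by a fixed point theorem, which also gives the following.

**Theorem D (amalgams).** *For any common subgroup $\Lambda$ of $\Gamma_1$ and $\Gamma_2$, induction gives a bijection from the pushout of sets,*
$$\operatorname{Tor}(\Gamma_1)\sqcup_{\operatorname{Tor}(\Lambda)}\operatorname{Tor}(\Gamma_2)\ \cong\ \operatorname{Tor}(\Gamma_1*_\Lambda\Gamma_2).$$

The free product results of [AD, FM] are the case of trivial $\Lambda$.

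**Sources of the methods.** The proof of Theorem A adapts the basis of induced modules used in [AD, M]. Section 4 adapts Serre's argument that a finite group acting on a tree has a nonempty connected fixed set [S]. Section 5 is a many-object version of the free oriented extension of Ghosh, Jones and Reddy [GJR], carried out so as to retain a fibre functor. See [Va] for related free products.

## 2. Torsion classes and orbits

By a *2-category* we mean a small rigid C\*-2-category with simple units, finite direct sums and subobjects. Its categories $\mathcal C(i,j)$ of 1-cells are semisimple. We write $xy\in\mathcal C(i,k)$ for the product of $x\in\mathcal C(i,j)$ and $y\in\mathcal C(j,k)$, and $x\prec y$ if $x$ is isomorphic to a subobject of $y$. We use Frobenius reciprocity freely.

The intrinsic dimension $d$ is additive and multiplicative, and $x$ is invertible exactly when $d(x)=1$ [LR]. We call $\mathcal C$ *connected* if no $\mathcal C(i,j)$ is zero. Sub-2-categories are always full on 2-cells and closed under isomorphism, products, conjugates, sums and subobjects. A tensor category is a 2-category with one object.

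A *Q-system* will always be connected. Thus it is a C\*-Frobenius algebra $Q\in\mathcal C(i,i)$ with coisometric multiplication and $\dim\operatorname{Hom}(1_i,Q)=1$. We use the following standard facts. See [LR, CHJP] for (Q1)–(Q3) and [AD, NY] for (Q4).

* **(Q1)** Q-systems and their unitary bimodules form a 2-category $\widehat{\mathcal C}$. It contains $\mathcal C$ as the full part on the trivial Q-systems. If $\mathcal E\subset\mathcal C$, then $\widehat{\mathcal E}$ consists of the Q-systems and bimodules whose underlying 1-cells lie in $\mathcal E$.
* **(Q2)** As a right module over itself, $Q$ is a simple 1-cell $m_Q\in\widehat{\mathcal C}(i,Q)$ with $m_Q\bar m_Q\cong Q$. The 1-cell underlying a $P$–$Q$-bimodule $e$ is $m_Pe\bar m_Q$.
* **(Q3)** If $i$ is an object of $\mathcal C$ and $m\in\widehat{\mathcal C}(i,\omega)$ is simple, then $Q=m\bar m$ is a Q-system, and $m\cong m_Qe$ for an invertible $e\in\widehat{\mathcal C}(Q,\omega)$.
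* **(Q4)** Q-systems in $\mathcal R(\Gamma)$ correspond to torsion actions, with the same underlying algebra. Invertible bimodules correspond to equivariant Morita equivalences.

Let $\operatorname{Tor}(\mathcal C)$ be the set of objects of $\widehat{\mathcal C}$ modulo invertible 1-cells. By (Q4), $\operatorname{Tor}(\mathcal R(\Gamma))=\operatorname{Tor}(\Gamma)$. A tensor category is torsion-free if this set is a point.

Fix $\mathcal E\subset\mathcal C$ and an object $\omega$ of $\widehat{\mathcal C}$. Let $M_\omega$ be the set of isomorphism classes of simple 1-cells in the categories $\widehat{\mathcal C}(i,\omega)$, where $i$ ranges over the objects of $\mathcal E$. Two elements $m,n$ lie in the same *$\mathcal E$-orbit* if $n\prec xm$ for some $x\in\mathcal E$.

Call the orbit of $m$ *fixed* if $m\bar m\in\mathcal E$. This does not depend on the representative, because $n\prec xm$ implies $n\bar n\prec xm\bar m\bar x$. If the orbit of $m$ is fixed, then
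$$n\text{ lies in the orbit of }m\iff n\bar m\in\mathcal E. \tag{1}$$
Indeed, $n\prec xm$ gives $n\bar m\prec xm\bar m$, and the converse follows from $n\prec(n\bar m)m$.

**Lemma 2.1.** *The assignment $m\mapsto[m\bar m]$ maps the fixed $\mathcal E$-orbits in $M_\omega$ onto the fibre of $\operatorname{Tor}(\mathcal E)\to\operatorname{Tor}(\mathcal C)$ over $[\omega]$. Two fixed orbits have the same image if and only if they differ by right multiplication by an invertible $g\in\widehat{\mathcal C}(\omega,\omega)$.*

*Proof.* Let $m,n$ have fixed orbits, and put $P=m\bar m$ and $Q=n\bar n$. Write $m\cong m_Pe$ and $n\cong m_Qe'$ as in (Q3). The invertible $P$–$Q$-bimodules are the $eg\bar e'$ with $g$ invertible, and their underlying 1-cells are the $mg\bar n$. By (Q1) and (1), we have $[P]=[Q]$ in $\operatorname{Tor}(\mathcal E)$ exactly when some $mg$ lies in the orbit of $n$. This proves that the map is well defined, and it proves the second assertion.

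If $Q\in\mathcal E$ is a Q-system and $e\in\widehat{\mathcal C}(Q,\omega)$ is invertible, then $m=m_Qe$ lies in $M_\omega$ and $m\bar m\cong Q$. This proves surjectivity. ∎

**Corollary 2.2.** *If $\mathcal C$ is connected, then $\operatorname{Tor}(\mathcal C(i,i))\to\operatorname{Tor}(\mathcal C)$ is bijective.*

*Proof.* For $\mathcal E=\mathcal C(i,i)$, each $M_\omega$ is nonempty and is a single fixed orbit. ∎

The next fact is known (compare [AS]). We include a proof for completeness.

**Lemma 2.3.** *If a tensor category $\mathcal C$ has countably many simple objects, then $\operatorname{Tor}(\mathcal C)$ is countable.*

*Proof.* There are countably many objects $x$ up to isomorphism, and each space $\operatorname{Hom}(xx,x)$ is finite-dimensional. It therefore suffices to show that the class of a Q-system on $x$ is a locally constant function of its multiplication.

Let $Q,Q'$ be Q-systems on $x$ with multiplications $\mu,\mu'$, and put $p=\mu^*\mu$. The operator
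$$p'=(\mu\otimes\mu')(1\otimes p\otimes1)(\mu\otimes\mu')^*$$
is a self-adjoint endomorphism of the $Q$–$Q'$-bimodule $QQ'$. It equals $p$ when $\mu'=\mu$. For $\mu'$ near $\mu$, it has a spectral projection near $p$, whose range is a bimodule $e$ with underlying object isomorphic to $x$. By (Q2),
$$d(x)=d(m_Q)\,d(e)\,d(m_{Q'})=d(x)\,d(e).$$
Hence $e$ is invertible. ∎

## 3. Proof of Theorem A

Take $\mathcal E=\mathcal R(\Lambda)\subset\mathcal C=\mathcal R(\Gamma)$, and let $\omega$ represent $\operatorname{Ind}\alpha$. By Lemma 2.1 there is a fixed orbit $O\subset M_\omega$ with image $\alpha$. Every torsion action in the class $[\omega]$ has the form $n\bar n$ with $n\in M_\omega$.

Choose $m_0\in O$ and $y\in\operatorname{Irr}\Gamma$ with $n\prec ym_0$. By divisibility, $y\cong ts$, where $s\in\operatorname{Irr}\Lambda$, $t$ is irreducible, and $\bar tt$ contains no nontrivial irreducible of $\Lambda$. Hence $n\prec tm$ for some $m\in O$. Since $m\bar m\in\mathcal R(\Lambda)$,
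$$\dim\operatorname{End}(tm)=\dim\operatorname{Hom}(\bar tt,m\bar m)=1.$$
Thus $n\cong tm$, and $n\bar n\cong tA\bar t$ with $A=m\bar m\in\alpha$. This proves (1).

We have $\dim(tA\bar t)=(\dim t)^2\dim A$, so $\delta(\operatorname{Ind}\alpha)\ge\delta(\alpha)$. The reverse inequality is immediate. This proves (2).

Suppose $\operatorname{Ind}\alpha=\operatorname{Ind}\beta$, and choose $B\in\beta$ of minimal dimension. By (1), $B\cong tA\bar t$ with $A\in\alpha$. By (2), $\dim B=\delta(\alpha)\le\dim A$, so $\dim t=1$. Conversely, $gA\bar g$ is Morita equivalent to $A$ over any group whose representation category contains $g$ and $A$. This proves (3). ∎

## 4. A fixed point theorem

Let $\mathcal D\subset\mathcal C_1,\mathcal C_2\subset\mathcal C$ be 2-categories with the same objects. For $a\in\{1,2\}$, an *$a$-letter* is a simple 1-cell of $\mathcal C_a$ that is not in $\mathcal D$. For a nonempty alternating string $\sigma=a_1\cdots a_n$ in $\{1,2\}$, a *$\sigma$-product* is a product $x_1\cdots x_n$ in which $x_k$ is an $a_k$-letter. A $\varnothing$-product is a simple 1-cell of $\mathcal D$.

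**Theorem 4.1.** *Assume that*

* **(G)** *every simple 1-cell of $\mathcal C$ is a summand of a product of 1-cells from $\mathcal C_1$ and $\mathcal C_2$;*
* **(F)** *no $\sigma$-product with $\sigma\neq\varnothing$ has a nonzero summand in $\mathcal D$.*

*Then the canonical map $\operatorname{Tor}(\mathcal C_1)\sqcup_{\operatorname{Tor}(\mathcal D)}\operatorname{Tor}(\mathcal C_2)\to\operatorname{Tor}(\mathcal C)$ is bijective.*

Alternating products need not be simple. The following lemma replaces the usual normal form.

**Lemma 4.2.** *Each simple 1-cell $z$ is a summand of a $\sigma$-product for exactly one string $\sigma$.*

*Proof.* If $u\in\mathcal D$ and $x$ is an $a$-letter, then $ux$ is a sum of $a$-letters: a simple summand $u'\in\mathcal D$ would give $x\prec\bar uu'\in\mathcal D$. The same holds for $xu$. So multiplication by $\mathcal D$ takes $\sigma$-products to sums of $\sigma$-products.

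For existence, take a shortest product of simple 1-cells of $\mathcal C_1\cup\mathcal C_2$ that contains $z$. No two neighbouring factors lie in the same $\mathcal C_a$, since otherwise we could decompose their product and shorten it. Hence it is a $\sigma$-product for some $\sigma$.

For uniqueness, let $P,P'$ be products for different strings. We show $\operatorname{Hom}(P,P')=0$ by induction on the smaller length. If one string is empty, this is (F). If their first symbols differ, then $\bar P'P$ is alternating and (F) applies.

Otherwise write $P=xP_1$ and $P'=x'P_1'$, where $x,x'$ are $a$-letters and an empty tail is read as a unit. Then $\operatorname{Hom}(P,P')$ is a direct sum of spaces $\operatorname{Hom}(yP_1,P_1')$ with $y\prec\bar x'x$ simple. If $y$ is a letter, this space vanishes by (F) applied to $\bar P_1'yP_1$. If $y\in\mathcal D$, it vanishes by induction. ∎

Call this string the *type* $\tau(z)$, and write $|z|$ for its length. Let $|z|_a$ be its length after deleting an initial $a$, if there is one. The lemma gives $\mathcal C_1\cap\mathcal C_2=\mathcal D$ and the following two properties.

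* **(T1)** Conjugation reverses types. If the concatenation $\tau(z)\tau(z')$ is alternating, it is the type of every simple summand of $zz'$.
* **(T2)** If $y,z$ are simple and $y\prec cz$ with $c\in\mathcal C_a$, then $|y|_a=|z|_a$.

For (T2), write $z\prec c'P$, where $c'\in\mathcal C_a$ and $P$ is a $\sigma$-product with $\sigma$ not starting with $a$. Then each of $y$ and $z$ has type $\sigma$ or $a\sigma$.

*Proof of Theorem 4.1.* Fix an object $\omega$ of $\widehat{\mathcal C}$. A *vertex* is a pair $(a,O)$, where $O\subset M_\omega$ is a fixed $\mathcal C_a$-orbit. Each vertex determines an element of the pushout. By Lemma 2.1, it suffices to show that a vertex exists and that all vertices determine the same element.

**Step 1: a vertex exists.** Fix $m_0\in M_\omega$. For $n\in M_\omega$ put
$$r_a(n)=\max\{|x|_a:\ x\text{ simple},\ n\prec xm_0\}.$$
The maximum is over the simple summands of $n\bar m_0$, which form a finite nonempty set.

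If $n'\prec cn$ with $c\in\mathcal C_a$, and $n\prec xm_0$, then $n'\prec ym_0$ for some simple $y\prec cx$. By (T2) and symmetry, $r_a$ is constant on $\mathcal C_a$-orbits.

Choose $a$ and $n$ minimising $r=r_a(n)$. We may assume $a=1$. Let $O$ be the $\mathcal C_1$-orbit of $n$, and suppose it is not fixed. Then $n\prec zn$ for a simple $z\notin\mathcal C_1$. Write $z\prec cPc'$, where $c,c'\in\mathcal C_1$ and $P$ is a $\sigma$-product with $\sigma$ beginning and ending in $2$. From $n\prec cPc'n$ we obtain $n',n''\in O$ with $n'\prec Pn''$.

Let $x$ be any simple 1-cell with $n''\prec xm_0$.

* If $\tau(x)$ starts with $2$, then $|x|_2=|x|_1-1\le r-1$.
* Otherwise, choose a simple $y\prec Px$ with $n'\prec ym_0$. By (T1), $\tau(y)=\sigma\tau(x)$. Hence $r\ge|y|_1=|y|\ge|x|+1=|x|_2+1$.

Thus $r_2(n'')\le r-1$, contradicting minimality. So $(1,O)$ is a vertex.

**Step 2: all vertices determine the same element.** If $n\bar n\in\mathcal D$, then the $\mathcal C_1$-orbit and the $\mathcal C_2$-orbit of $n$ are both fixed. They determine the same element of the pushout, namely the image of $[n\bar n]\in\operatorname{Tor}(\mathcal D)$.

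Let $(a,O)$ and $(b,O')$ be vertices. Choose $n\in O$, $m\in O'$ and a simple $x$ with $n\prec xm$, so that $\ell=|x|$ is as small as possible. We use induction on $\ell$.

If $\ell=0$, then $n\in O\cap O'$. Either $a=b$ and the vertices coincide, or $n\bar n\in\mathcal C_1\cap\mathcal C_2=\mathcal D$ and the first paragraph applies.

Let $\ell>0$, and let $a'$ be the first symbol of $\tau(x)$. Write $x\prec cP$, with $c$ an $a'$-letter and $P$ an alternating product of length $\ell-1$. There is a simple $n_1\prec Pm$ with $n\prec cn_1$. So $n_1$ lies in the $\mathcal C_{a'}$-orbit $O''$ of $n$, and $n_1\prec x_1m$ for some $x_1$ of length $\ell-1$. Minimality forces $a'\ne a$.

Suppose that $n\bar n\in\mathcal C_a$ contains an $a$-letter $z$. Then $m\prec\bar xzxm$, so $\bar xzx$ and $m\bar m\in\mathcal C_b$ have a common simple summand. But by (T1), every simple summand of $\bar xzx$ has length $2\ell+1\ge3$. This is a contradiction, so $n\bar n\in\mathcal D$.

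Therefore $(a',O'')$ is a vertex determining the same element as $(a,O)$. The induction hypothesis applies to $(a',O'')$ and $(b,O')$. ∎

*Proof of Theorem D.* By definition [W, Ve], $\mathbb C[\Gamma_1*_\Lambda\Gamma_2]$ is the algebraic free product of the $H_a=\mathbb C[\Gamma_a]$ amalgamated over $H_0=\mathbb C[\Lambda]$. This gives (G).

Let $H_a^\circ$ be the span of the coefficients of the irreducibles of $\Gamma_a$ outside $\Lambda$. Then $H_a=H_0\oplus H_a^\circ$ as $H_0$-bimodules, so we have the usual decomposition
$$H_1*_{H_0}H_2=H_0\oplus\bigoplus_{a_1\cdots a_n\text{ alternating}}H_{a_1}^\circ\otimes_{H_0}\cdots\otimes_{H_0}H_{a_n}^\circ .$$
The coefficients of a $\sigma$-product lie in the summand indexed by $\sigma$. This gives (F), and Theorem 4.1 applies. ∎

**Example.** An amalgam can be torsion-free although both factors have torsion. Let $\Lambda,\Gamma_1,\Gamma_2$ be the duals of $SO(3)\times SO(3)$, $SU(2)\times SO(3)$ and $SO(3)\times SU(2)$. For a connected compact group, the torsion classes are the obstruction classes of projective representations. The two induction maps are therefore the two coordinate projections $(\mathbb Z/2)^2\to\mathbb Z/2$, whose pushout is a point.

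## 5. Identifying objects of a 2-category

Let $\mathcal H$ denote the strict C\*-2-category of semisimple C\*-categories, linear $*$-functors and bounded natural transformations. Its units need not be simple, and it serves only as a target.

**Proposition 5.1.** *Let $\mathcal B$ be a 2-category with object set $I$ such that $I\to\operatorname{Tor}(\mathcal B)$ is bijective. Let $F:\mathcal B\to\mathcal H$ be a unitary 2-functor that is faithful on 2-cells. Let $f:I\to X$ be a surjection with $F(i)=F(j)$ whenever $f(i)=f(j)$.*

*Then there are a 2-category $\mathcal U$ with object set $X$ and a unitary 2-functor $\mathcal B\to\mathcal U$, equal to $f$ on objects, such that:*

1. *the functor is fully faithful on each $\mathcal B(i,j)$;*
2. *$F$ factors through a unitary 2-functor $\mathcal U\to\mathcal H$;*
3. *$X\to\operatorname{Tor}(\mathcal U)$ is bijective.*

*Proof.* We may assume that $\mathcal B$ is strict. Write $\mu_{x,y}:F(x)F(y)\to F(xy)$ and $\varepsilon_i:F(1_i)\to\mathrm{id}$ for the unitary constraints of $F$.

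**Construction.** A *word* from $p$ to $q$ is a sequence $w=[x_1|\cdots|x_n]$ with $x_k\in\mathcal B(i_k,j_k)$ and
$$f(i_1)=p,\qquad f(j_k)=f(i_{k+1}),\qquad f(j_n)=q.$$
There is also an empty word $\varnothing_p$ at each $p\in X$. Put $F(w)=F(x_1)\cdots F(x_n)$ and $F(\varnothing_p)=\mathrm{id}$. Adjacent entries are *composable* if $j_k=i_{k+1}$.

The *elementary maps* between words are the following natural transformations, tensored with identities on the remaining entries:

* a *change* $[x]\to[y]$, given by $F(T)$ for a 2-cell $T:x\to y$;
* a *merge* $[x|y]\to[xy]$ of composable entries, given by $\mu_{x,y}$, and its inverse, a *split*;
* a *removal* $[1_i]\to\varnothing$, given by $\varepsilon_i$, and its inverse, an *insertion*.

Let $\operatorname{Hom}(v,w)$ be the span of the composites of elementary maps from $v$ to $w$, inside the natural transformations $F(v)\to F(w)$. These spaces are closed under composition, adjoints and concatenation. The assignment $x\mapsto[x]$ is a unitary 2-functor. Hence $[\bar x]$ is a conjugate of $[x]$, and every word has a conjugate.

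**Maps to the empty word.** A *deletion* is a map $[x]\to\varnothing$ of the form $\varepsilon_iF(T)$ with $T:x\to1_i$, again tensored with identities. Let $W(w)\subset\operatorname{Hom}(w,\varnothing)$ be the span of the composites of merges and deletions, with $W(\varnothing)=\mathbb C\,\mathrm{id}$. We claim that
$$\operatorname{Hom}(w,\varnothing)=W(w).\tag{2}$$

It suffices to prove $W(w)\circ e\subset W(v)$ for every elementary map $e:v\to w$. This is clear for merges and removals. For the other three kinds we use induction on the length of $w$, which is then positive. Write a spanning element of $W(w)$ as $Rs$, where $s$ is its first merge or deletion.

If $s$ involves no entry produced by $e$, then the two maps act on disjoint parts of the word. So $se=e's'$, where $s'$ is a merge or deletion and $e'$ is an elementary map whose target is shorter than $w$. Induction applies. The remaining cases are as follows.

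* *$e$ is a change.* If $s$ deletes the changed entry, then $se$ is a deletion. If $s$ merges it with a neighbour, naturality of $\mu$ rewrites $se$ as a merge followed by a change with shorter target.
* *$e$ is an insertion.* If $s$ deletes the new entry, then $se$ is a scalar, because $1_i$ is simple. If $s$ merges it with a neighbour, then $se=\mathrm{id}$ by the unit axiom.
* *$e$ is a split $[xy]\to[x|y]$.* If $s$ merges $x$ and $y$, then $se=\mathrm{id}$. If $s$ deletes $x$ using $T$, then $se$ is the change $F(T\otimes1_y)$, with shorter target. If $s$ merges $x$ with its left neighbour $z$, associativity gives
$$se=(\mu_{z,x}\otimes1)(1\otimes\mu_{x,y}^{-1})=\mu_{zx,y}^{-1}\,\mu_{z,xy}.$$
This is a merge followed by a split with shorter target. The cases involving $y$ are symmetric.

In every case $Rse\in W(v)$, which proves (2).

The space $W(w)$ is finite-dimensional, since there are finitely many orders of merging and deleting, and each deletion ranges over a finite-dimensional space. By Frobenius reciprocity, all the spaces $\operatorname{Hom}(v,w)$ are finite-dimensional. Also $\operatorname{End}(\varnothing_p)=\mathbb C$. Adding direct sums and subobjects therefore gives a 2-category $\mathcal U$ in the sense of Section 2, and $F$ extends to it. This proves assertion 2.

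For $x,y\in\mathcal B(i,j)$, equation (2) and faithfulness of $F$ give
$$\dim\operatorname{Hom}([x],[y])=\dim W([x\bar y])=\dim\operatorname{Hom}_{\mathcal B}(x\bar y,1_i)=\dim\operatorname{Hom}_{\mathcal B}(x,y).$$
This proves assertion 1.

Call a nonempty word *reduced* if its entries are simple, none is isomorphic to a unit, and no two adjacent entries are composable. Such a word admits no merge and no nonzero deletion. Thus
$$\operatorname{Hom}(w,\varnothing)=0\quad\text{for every reduced word }w.\tag{3}$$

**Torsion.** Define $\mathcal C$ with object set $I$ by $\mathcal C(i,j)=\mathcal U(f(i),f(j))$. This only repeats objects of $\mathcal U$, so $\operatorname{Tor}(\mathcal C)=\operatorname{Tor}(\mathcal U)$. When $f(i)=f(j)$, let $t_{ij}\in\mathcal C(i,j)$ be the empty word. Define three sub-2-categories:

* $\mathcal C_1$ is the essential image of $\mathcal B$;
* $\mathcal C_2$ consists of the multiples of the $t_{ij}$;
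* $\mathcal D$ consists of the multiples of the units $t_{ii}$.

Condition (G) holds by construction. The 2-letters are the $t_{ij}$ with $i\ne j$. A nonempty alternating product is therefore either a single 2-letter or has a reduced underlying word. So (3) gives (F).

The only Q-system in $\mathrm{Hilb}$ that is connected in our sense is the unit. Hence $\operatorname{Tor}(\mathcal D)=I$ and $\operatorname{Tor}(\mathcal C_2)=X$, and the map between them is $f$. By hypothesis and assertion 1, the map $\operatorname{Tor}(\mathcal D)\to\operatorname{Tor}(\mathcal C_1)$ is bijective. Theorem 4.1 now gives
$$\operatorname{Tor}(\mathcal U)=I\sqcup_IX=X.$$
This proves assertion 3. ∎

## 6. The embedding theorem

Let $\mathcal R=\mathcal R(\Lambda)$. The forgetful functor $\mathcal R\to\mathrm{Hilb}$ takes Q-systems and unitary bimodules to finite-dimensional C\*-algebras and their bimodules, compatibly with relative tensor products [CHJP, NY]. It therefore gives a unitary 2-functor
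$$F:\widehat{\mathcal R}\to\mathcal H.$$
Here $F(Q)$ is the category of finite-dimensional $*$-representations of the C\*-algebra $Q$, with no equivariance imposed. For a $P$–$Q$-bimodule $e$, we have $F(e)=e\otimes_Q-$.

The functor $F$ is faithful on 2-cells, as one sees by evaluating at the regular module. On $\mathcal R$ it is the usual fibre functor, once $*$-endofunctors of $\mathrm{Hilb}$ are identified with Hilbert spaces.

Order the simple summands of each $Q$ and choose a corresponding unitary equivalence $F(Q)\simeq\mathrm{Hilb}^{\operatorname{rk}Q}$. Transporting $F$ along these equivalences, we may assume
$$F(Q)=\mathrm{Hilb}^{\operatorname{rk}Q}.\tag{4}$$
Let $D(x)$ be the multiplicity matrix of the functor $F(x)$. Then $D(xy)=D(x)D(y)$ and $D(\bar x)=D(x)^{\mathsf T}$.

Recall that $d(x)\ge\dim x$ on $\mathcal R$, with equality for all $x$ exactly when $\Lambda$ is unimodular [NT].

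**Lemma 6.1.** *Suppose $\Lambda$ is unimodular. For $Q=\bigoplus_aM_{n_a}$, let $v_Q$ be the row vector $(n_a)$ normalised to Euclidean length one. Then*
$$v_PD(x)=d(x)\,v_Q\qquad\text{for all }x\in\widehat{\mathcal R}(P,Q).$$
*In particular, shape is an invariant of torsion classes.*

*Proof.* For $m,n\in\widehat{\mathcal R}(1,Q)$, the row vectors $D(m)$ and $D(n)$ satisfy
$$D(m)D(n)^{\mathsf T}=\dim(m\bar n)=d(m)d(n).$$
By the equality case of Cauchy–Schwarz, $D(m)/d(m)$ is the same unit vector for all $m\ne0$. The functor $F(m_Q)$ forgets the module structure, so $D(m_Q)=(n_a)$. Thus $D(m)=d(m)v_Q$.

Applying this to $m=m_Px$ gives the formula. If $x$ is invertible, then $d(x)=1$ and $D(x)$ is a permutation matrix, so $P$ and $Q$ have the same shape. ∎

**Proposition 6.2.** *Let $(\Lambda_s)$ be a nonempty countable family of discrete quantum groups, and let $f:\bigsqcup_s\operatorname{Tor}(\Lambda_s)\to X$ be a surjection. Suppose that all trivial classes have the same image $p_0$, and that classes with the same image have the same rank.*

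*Then there are a discrete quantum group $\Gamma$ containing every $\Lambda_s$ and a bijection $\operatorname{Tor}(\Gamma)\cong X$ under which induction is $f$. If all $\Lambda_s$ are unimodular and classes with the same image have the same shape, then $\Gamma$ can be chosen unimodular.*

*Proof.* Let $\mathcal B_s$ be the full part of $\widehat{\mathcal R(\Lambda_s)}$ on a set of representatives of $\operatorname{Tor}(\Lambda_s)$, with the trivial class represented by the unit $0_s$. It is connected, and $\mathcal B_s(0_s,0_s)=\mathcal R(\Lambda_s)$. By Corollary 2.2, $\operatorname{Tor}(\mathcal B_s)=\operatorname{Tor}(\Lambda_s)$. By (Q2) and (Q3), the object $Q$ corresponds to the class $[Q]$.

Let $\mathcal B$ be the disjoint union of the $\mathcal B_s$, with only zero 1-cells between different components. Its objects are in bijection with $\operatorname{Tor}(\mathcal B)$. By (4), Proposition 5.1 applies and gives a 2-category $\mathcal U$. It is connected, because all the $0_s$ map to $p_0$.

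By Lemma 2.3, $\mathcal B$ has countably many objects. Each simple 1-cell of $\mathcal B_s(P,Q)$ is a summand of $\bar m_Pym_Q$ for some $y\in\operatorname{Irr}\Lambda_s$. Hence $\mathcal B$, and then $\mathcal U$, has countably many simple 1-cells.

Since $F(p_0)=\mathrm{Hilb}$, the tensor category $\mathcal U(p_0,p_0)$ has a unitary fibre functor. By Woronowicz's Tannaka–Krein theorem [NT], it is $\mathcal R(\Gamma)$ for a discrete quantum group $\Gamma$. The functors $\mathcal R(\Lambda_s)\to\mathcal R(\Gamma)$ are fully faithful and compatible with the fibre functors. They therefore give inclusions $\Lambda_s\le\Gamma$.

By Corollary 2.2 and Proposition 5.1,
$$\operatorname{Tor}(\Gamma)\cong\operatorname{Tor}(\mathcal U)\cong X.$$
For an object $Q$ of $\mathcal B_s$, the image of $m_Q$ is a simple 1-cell in $\mathcal U(p_0,f(Q))$ whose associated Q-system is the image of $Q$. By (Q3), $\operatorname{Ind}[Q]$ corresponds to $f(Q)$.

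In the unimodular case, order the simple summands so that $v_Q$ depends only on $f(Q)$. Let $w=[x_1|\cdots|x_n]$ be a word from $p_0$ to $p_0$. Repeated use of Lemma 6.1 gives
$$\dim F(w)=D(x_1)\cdots D(x_n)=d(x_1)\cdots d(x_n)=d(w).$$
The last equality holds because a fully faithful unitary 2-functor preserves $d$. Since $d\ge\dim$ on each summand of $w$, equality holds on each summand. Hence $\Gamma$ is unimodular. ∎

*Proof of Theorem B.* Induction does not change the underlying algebra. It therefore preserves rank, and in the unimodular case it preserves shape. This proves (2)⇒(1).

For the converse we use a result of Voigt [Vo, Lemma 4.4]. Let $A$ be a C\*-algebra of finite dimension at least $4$, equipped with its canonical trace (the tracial $\delta$-form). Then the only torsion classes of the dual of its quantum automorphism group are the trivial class and the class of $A$. This discrete quantum group is unimodular.

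For each $p\in X$ outside the image of $f$, choose such an algebra $A_p$ with the rank, or shape, prescribed for $p$. In rank one take $A_p=M_2$, whose quantum automorphism group is $SO(3)$. Let $\Lambda_p$ be the resulting discrete quantum group. In every case $[A_p]$ is nontrivial.

Extend $f$ by sending $[A_p]$ to $p$, and the trivial class of $\Lambda_p$ to the image of the trivial class of $\Lambda$. The extension is surjective and preserves rank, or shape. Apply Proposition 6.2 to $\Lambda$ and the $\Lambda_p$. Every class of the resulting $\Gamma$ is induced from one of these groups. So the bijection $\operatorname{Tor}(\Gamma)\cong X$ preserves rank, or shape. ∎

*Proof of Corollary C.*

(1) Apply Theorem B with $X$ a single point of rank one. There is only one shape of rank one, so the unimodular version applies as well.

(2) Apply Theorem B with $X=\{1,2,\dots\}$ and $f=\operatorname{rk}$.

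(3) Suppose $\Lambda$ is torsion-free and $\Lambda\le\Gamma$. Each coset in $\operatorname{Irr}\Gamma$ spans a connected cofinite module C\*-category over $\mathcal R(\Lambda)$. For torsion-free $\Lambda$, every nonzero such module category is equivalent to $\mathcal R(\Lambda)$ [AD, Lemmas 3.10 and 3.11]. Hence $\Lambda$ is divisible. Together with Theorem A(2), this also proves the second sentence of (3).

Conversely, suppose $\Lambda$ has a nontrivial class $[Q]$. Apply Proposition 6.2 to two copies of $\Lambda$, identifying corresponding classes, and use primes for the second copy. Fix a simple $m'\in\mathcal B(0',Q')$. For each simple $m\in\mathcal B(0,Q)$ put $y_m=[m|\bar m']\in\mathcal R(\Gamma)$. Since $Q$ and $Q'$ are distinct objects of $\mathcal B$, equation (3) gives
$$\dim\operatorname{End}(y_m)=\dim\operatorname{Hom}([\bar mm],[\bar m'm'])=1.$$
So the $y_m$ are irreducible, and they form one coset for left multiplication by $\mathcal R(\Lambda)$.

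Each $y_m\bar y_m$ contains $m\bar m\in\mathcal R(\Lambda)$. This object contains a nontrivial irreducible, since otherwise $m$ would be invertible and $[Q]$ trivial. No element of this coset satisfies the divisibility condition, so $\Lambda$ is not divisible in $\Gamma$.

(4) Given $\mathcal C$, let $\mathcal B$ be the full part of $\widehat{\mathcal C}$ on representatives of $\operatorname{Tor}(\mathcal C)$, including the unit $0$. Let $\mathcal B$ act by left multiplication on the categories
$$F(i)=\bigoplus_{\mathbb N}\mathcal B(i,0).$$
This action is faithful on 2-cells. Each $F(i)$ is semisimple with countably infinitely many simple objects, so we may identify them all by unitary equivalences. Proposition 5.1 with $X$ a point now gives a torsion-free tensor category containing $\mathcal C=\mathcal B(0,0)$ fully. ∎
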